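# Exact Impulse Length Limits of Ott-Grebogi-Yorke and Difference Control for Arbitrary Gain Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poincaré-based chaos control acts on an unstable periodic orbit by one impulse per revolution. From a Floquet analysis with constant gain, Claussen concluded that difference control of a flip orbit fails for impulses longer than about half a period. Here the problem is solved exactly for every complex Floquet multiplier, every impulse shape within one period, and every sequence of real gains. An explicit inequality separates two regimes. In the first, a periodic gain sequence removes every linearized perturbation in finite time. In the second, no gain sequence, periodic, aperiodic or adaptive, achieves a smaller growth rate than the best constant gain. For a flip orbit with multiplier $-R$ and an impulse of phase $\varphi$, difference control is possible if and only if $R|\sin\varphi|<1$. This is also the exact limit of Ott-Grebogi-Yorke control. The period needed for finite-time control is determined to within two steps. The constant-gain limit is obtained in closed form and corrects the published values. For weakly unstable orbits it tends to the full period.

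## 1. Introduction

An unstable periodic orbit can be stabilized by a feedback that is computed once per passage through a Poincaré section. The Ott-Grebogi-Yorke (OGY) scheme [1] feeds back the distance from the orbit. Difference control [2], the discrete analogue of the Pyragas method [3], feeds back the difference of the last two crossings and needs no knowledge of the orbit's position. In both schemes the signal is applied as an impulse of finite length.

Claussen [4] studied the role of this length in a complex scalar model, in which the imaginary part of the exponent describes the torsion of the orbit [5]. He found little effect on OGY control. For difference control with constant gain he obtained numerically a maximal length of roughly half a period, decreasing with the Lyapunov exponent. Related limits caused by latency are known for maps [6] and for Pyragas control [7].

This leaves open whether the limit belongs to difference control or only to the constant gain. For real coefficients a constant gain needs a multiplier in $(-3,1)$, and switching the gain off at every second crossing removes that restriction [2,8,9]. Time-varying gains also give pole assignment and finite-time control for large classes of real single-input single-output systems [10,11], and freely designed periodic gains greatly extend continuous delayed feedback [12,13]. These results do not cover the model of [4], where one *real* gain has to control a *complex* mode. We show that a sharp limit survives in this model, and we determine it.

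### 1.1 Floquet reduction

We consider

$$\dot x(t)=\lambda(t)x(t)+\mu(t)f(t-nT)\,r_n,\qquad nT\le t<(n+1)T, \tag{1}$$

with bounded, complex, $T$-periodic $\lambda,\mu$ and an integrable real impulse shape $f$ on $[0,T]$. Write $x_n=x(nT)$. OGY control is $r_n=\varepsilon_nx_n$ and difference control is $r_n=\varepsilon_n(x_n-x_{n-1})$, with real gains $\varepsilon_n$. Integration over one period gives $x_{n+1}=Lx_n+cr_n$, where

$$L=e^{\int_0^T\lambda},\qquad c=\int_0^T\mu(t)f(t)\,e^{\int_t^T\lambda}\,dt=|c|e^{i\varphi}.$$

We assume $R:=|L|>1$ and $c\neq0$, and put $g_n=|c|\varepsilon_n$. Difference control becomes

$$x_{n+1}=Lx_n+g_ne^{i\varphi}(x_n-x_{n-1}),\qquad g_n\in\mathbb R. \tag{2}$$

The length, delay and shape of the impulse thus enter only through the phase $\varphi$. We say that a gain sequence *stabilizes* if all solutions tend to zero, and that it is *deadbeat* if all solutions vanish after finitely many steps.

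For a constant gain $g$ the Floquet multipliers $z$ satisfy

$$z^2-(L+ge^{i\varphi})z+ge^{i\varphi}=0, \tag{3}$$

which is eq. (14) of [4]. Let $\rho_*$ be the minimum over real $g$ of the larger modulus of the two roots. The product of the roots has modulus $|g|$, and $g=0$ gives the value $R$, so only $|g|\le R^2$ matters. Hence the minimum is attained, is positive, and is continuous in $(L,\varphi)$.

### 1.2 Main result

Put

$$Le^{-i\varphi}=a+iw,\qquad b=|L-1|.$$

**Theorem.**

**(I)** *If $|w|<1$ or $b<1+|a|$, then (2) admits a periodic deadbeat gain sequence.*

**(II)** *If $|w|\ge1$ and $b\ge1+|a|$, there is an open set of initial data $(x_{-1},x_0)$ for which*

$$|x_n|\ge K\rho_*^{\,n}\qquad\text{for all }n\ge0\text{ and all real sequences }(g_n). \tag{4}$$

*The constant $K>0$ does not depend on the gains. The set contains all data $x_0=Lx_{-1}\ne0$ produced by an uncontrolled revolution.*

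The gains in (4) need not be bounded and may depend on the whole trajectory. Sections 2 and 3 treat OGY control and constant gains. Section 4 proves the theorem, and Section 5 converts it into limits on the impulse length.

## 2. The phase of the impulse: OGY control

Under OGY control, $x_{n+1}=e^{i\varphi}(a+g_n+iw)x_n$. The modulus of the factor is at least $|w|$, with equality at $g_n=-a$. Therefore OGY control, with constant or varying gain, is possible exactly when

$$|w|<1. \tag{5}$$

For real $\lambda$ and $\mu$ one has $w=0$, and the impulse length is immaterial, as stated in [4]. For an orbit with torsion, (5) restricts it.

## 3. Difference control with constant gain

By the Schur-Cohn criterion, both roots of $z^2+c_1z+c_0$ lie in the open unit disc if and only if $|c_1-c_0\bar c_1|<1-|c_0|^2$. For (3) this reads

$$\bigl|L+ge^{i\varphi}(1-\bar L)-g^2\bigr|<1-g^2. \tag{6}$$

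Take a flip orbit, $L=-R$. Squaring (6) and dividing by $R+1$ gives

$$|g|<1,\qquad R-1+(R+3)g^2<2g(R+g^2)\cos\varphi .$$

The sign of $g$ is free, so control is possible if and only if $|\cos\varphi|>W(g)$ for some $0<g<1$, where

$$W(g)=\frac{R-1+(R+3)g^2}{2g(R+g^2)}.$$

We have $W(1)=1$, and $W'(g)$ has the sign of $(1-g^2)\,[(R+3)g^2-R(R-1)]$. If $R\ge3$, then $W>1$ on $(0,1)$ and control fails. If $R<3$, the minimum lies at $g^2=R(R-1)/(R+3)$, where

$$W^2=\frac{(R-1)(R+3)^3}{16R^3}=1-\frac{(R+1)(3-R)^3}{16R^3}.$$

Thus **a constant gain stabilizes a flip orbit if and only if**

$$R<3\quad\text{and}\quad|\sin\varphi|<\sqrt{\frac{(R+1)(3-R)^3}{16R^3}}. \tag{7}$$

For comparison, the rhythmic sequence $0,g,0,g,\dots$ of [2,8,9] multiplies $x$ by $L^2+ge^{i\varphi}(L-1)$ every two steps. For a flip orbit it can be made stable exactly when $R^2|\sin\varphi|<1$.

## 4. Difference control with arbitrary gains

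### 4.1 A symmetric form of the iteration

Set

$$\omega=e^{-i\varphi},\qquad\Lambda=\omega L=a+iw,\qquad\Gamma=\Lambda-\omega,\qquad\gamma^2=\Gamma .$$

Then $|\Gamma|=b>0$. In the variables $y_n=\omega^nx_n$ and $d_n=\omega^n(x_n-x_{n-1})/\gamma$, the vector $v=(y,d)^{\mathsf T}$ obeys $v_{n+1}=A(g_n)v_n$, with

$$A(g)=BG(g),\qquad B=\begin{pmatrix}\Lambda&\gamma\\ \gamma&1\end{pmatrix},\qquad G(g)=\begin{pmatrix}1&0\\0&g\end{pmatrix}. \tag{8}$$

The matrix $B$ is complex symmetric, and $\det B=\omega$.

Suppose $yd\ne0$, and let $\theta$ be the argument of $y\bar d$ modulo $\pi$. Then $u=gd/y$ has the form $ke^{-i\theta}$, where $k$ runs through $\mathbb R$ as $g$ does. The successor $v'=A(g)v=yB(1,u)^{\mathsf T}$ satisfies

$$y'\,\overline{d'}=|y|^2F_\theta(k),\qquad F_\theta(k)=\Lambda\bar\gamma+k\,(\Lambda e^{i\theta}+be^{-i\theta})+k^2\gamma . \tag{9}$$

We need to know when this curve meets a given line $e^{i\psi}\mathbb R$. Write $\operatorname{Im}(e^{-i\psi}F_\theta(k))=c_0+c_1k+c_2k^2$ and $\zeta=\Lambda e^{-i\psi}-be^{i\psi}$. Then $c_1=\operatorname{Im}(e^{i\theta}\zeta)$. The identity

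$$2\operatorname{Im}X\operatorname{Im}Y=\operatorname{Re}(X\bar Y)-\operatorname{Re}(XY), \tag{10}$$

together with $2\operatorname{Re}(\Lambda\bar\Gamma)=|\Lambda|^2+b^2-1$, gives $4c_0c_2=|\zeta|^2-1$. The discriminant is therefore

$$c_1^2-4c_0c_2=1-q(\theta,\psi)^2, \tag{11}$$

where

$$q(\theta,\psi)=\operatorname{Re}(e^{i\theta}\zeta)=a\cos(\psi-\theta)+w\sin(\psi-\theta)-b\cos(\psi+\theta).$$

### 4.2 The deadbeat regime

We assume that no finite product of matrices $A(g)$ vanishes, and deduce $|w|\ge1$ and $b\ge1+|a|$. This proves (I), since the gains of a vanishing product can be repeated periodically.

Let $e_1=(1,0)^{\mathsf T}$, so that $A(0)=Be_1e_1^{\mathsf T}$. Call the vectors $v=A(g_n)\cdots A(g_1)Be_1$, $n\ge0$, *reachable*. They have three properties.

(i) *The component $y$ is nonzero.* Otherwise $A(0)A(g_n)\cdots A(g_1)A(0)=0$.

(ii) *If $d\neq0$, then $y^2/d^2$ is not real.* Continue with a gain $h$, followed by $g_n,\dots,g_1$. Since $B$ is symmetric, the resulting reachable vector has first component

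$$e_1^{\mathsf T}A(g_1)\cdots A(g_n)A(h)\,v=v^{\mathsf T}G(h)v=y^2+hd^2. \tag{12}$$

By (i), this is nonzero for every real $h$.

(iii) *The component $d$ is nonzero.* This holds for $Be_1$. Suppose it holds for $v$ but fails for a successor. Then $d/y\in\gamma\mathbb R$, so $\Gamma$ is not real, by (ii). The successors of $v$ are the vectors $y\,(\Lambda+k\Gamma,\ \gamma(1+k))^{\mathsf T}$, $k\in\mathbb R$, with

$$y'/d'=(\Lambda/\gamma+k\gamma)/(1+k).$$

The line $\Lambda/\gamma+\gamma\mathbb R$ is parallel to neither coordinate axis, and by (i) it misses the origin. It therefore meets the axes at two different values of $k$. One of them is not $-1$, which contradicts (ii).

Consequently $y\bar d$ never lies on a coordinate axis. For fixed $n$ its values form a connected set containing a positive multiple of $\Lambda\bar\gamma$ (take $g_n=0$). So all its values lie in one open quadrant, and their arguments fill an interval with endpoints $\theta_1\le\theta_2$.

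If $\theta$ is in this interval and $\theta_2<\psi<\theta_1+\pi$, the polynomial $\operatorname{Im}(e^{-i\psi}F_\theta(k))$ has no real zero. By (11), $|q(\theta,\psi)|\ge1$. By continuity there is a sign $\tau=\pm1$ such that $\tau q\ge1$ on the rectangle $[\theta_1,\theta_2]\times[\theta_2,\theta_1+\pi]$. Since $q(\theta,\psi+\pi)=-q(\theta,\psi)$, the four corners give

$$\tau q(\theta_1,\theta_2)\ge1,\quad-\tau q(\theta_2,\theta_1)\ge1,\quad\tau q(\theta_2,\theta_2)\ge1,\quad-\tau q(\theta_1,\theta_1)\ge1 .$$

Adding the first two yields $\tau w\sin(\theta_2-\theta_1)\ge1$, so $|w|\ge1$. The last two yield $b+\tau a\ge1$ and $b-\tau a\ge1$. This proves (I).

### 4.3 The regime in which a constant gain is optimal

Assume the hypothesis of (II). After complex conjugation of (2), if necessary, we have $w\ge1$. Define

$$V(v)=\frac{\operatorname{Im}(y^2\bar d^{\,2})}{|d|^2}\quad(d\ne0),\qquad\mathcal K=\{v:\operatorname{Im}(y^2\bar d^{\,2})>0\}.$$

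On the open cone $\mathcal K$ we may take $0<\theta<\pi/2$, and

$$V(v)=|y|^2\sin2\theta=\min_{h\in\mathbb R}|y^2+hd^2|. \tag{13}$$

We shall prove that

$$V(A(g)v)\ge\rho_*^2\,V(v)\qquad\text{for all }v\in\mathcal K,\ g\in\mathbb R. \tag{14}$$

This implies (II). It makes $\mathcal K$ invariant and gives $|x_n|^2\ge V(v_n)\ge\rho_*^{2n}V(v_0)$. Taking $g=0$ shows that $\mathcal K$ contains the nonzero multiples of $Be_1$, which are the data $x_0=Lx_{-1}\neq0$.

Bounding matrix products from below by a function on an invariant cone is the idea behind antinorms [14]. Our choice of $V$ comes from the mirrored sequence (12), in analogy with reflection positivity [15]. No result of either theory is used.

In Steps 1 to 4 we assume $w>1$ and $b>1+|a|$. Then $\operatorname{Im}\Gamma>0$, and we choose $\gamma$ in the open first quadrant.

**Step 1. The cone is invariant, and the smallest growth factor is attained.** For $0\le\theta\le\pi/2$,

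$$-q(\theta,0)=(b-a)\cos\theta+w\sin\theta>1,\qquad q(\theta,\pi/2)=(b+a)\sin\theta+w\cos\theta>1.$$

By (11), neither the real nor the imaginary part of $F_\theta(k)$ vanishes. Their leading coefficients are positive, so $F_\theta(k)$ lies in the open first quadrant. Hence $A(g)\mathcal K\subset\mathcal K$, and

$$\frac{V(A(g)v)}{V(v)}=\frac{N(\theta,k)}{\sin2\theta},\qquad N(\theta,k)=|\Lambda+\gamma ke^{-i\theta}|^2\sin\bigl(2\arg F_\theta(k)\bigr). \tag{15}$$

The function $N$ is positive and continuous on $[0,\pi/2]\times\mathbb R$. It tends to infinity with $|k|$, uniformly in $\theta$. So the ratio (15) attains a minimum $\rho^2>0$ at some $(\theta,k)$ with $0<\theta<\pi/2$. It remains to show that $\rho\ge\rho_*$.

**Step 2. The minimum is realized by a sequence of period two.** At the minimizer put $u=ke^{-i\theta}$, and choose the optimal $h$ in (13) for the vector $B(1,u)^{\mathsf T}$. Let

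$$H=BG(h)B,\qquad Q(z)=(1,z)H(1,z)^{\mathsf T}=(\Lambda+\gamma z)^2+h(\gamma+z)^2 .$$

By (13), the function $|Q(ke^{-i\theta})|/\sin2\theta$ is everywhere at least the ratio (15), with equality at the minimizer. It therefore has the same minimum $\rho^2$ there. Also $H(1,u)^{\mathsf T}\in\mathcal K$, by Step 1. We claim that there are $g\in\mathbb R$ and $v\in\mathcal K$ with

$$A(h)A(g)v=\kappa v,\qquad|\kappa|=\rho^2. \tag{16}$$

If $k=0$, minimality forces $\theta=\pi/4$. Then (16) holds with $g=0$, $v=He_1$ and $\kappa=Q(0)$.

If $k\ne0$, the vanishing of the logarithmic derivatives in $k$ and $\theta$ gives $uQ'(u)/Q(u)=2i\cot2\theta$. Since $H$ is symmetric,

$$H\binom1u=\binom{Q-uQ'/2}{Q'/2}=\kappa\binom{1}{-u\,k^{-2}\cos2\theta},\qquad\kappa=\frac{-ie^{2i\theta}Q(u)}{\sin2\theta}.$$

Let $v$ be the vector multiplying $\kappa$. It lies in $\mathcal K$, so $\cos2\theta\neq0$. With $g=-k^2/\cos2\theta$ we have $G(g)v=(1,u)^{\mathsf T}$, and (16) follows.

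**Step 3. The two gains coincide.** We have

$$A(h)A(g)=\begin{pmatrix}\Lambda^2+h\Gamma&g\gamma(\Lambda+h)\\ \gamma(\Lambda+h)&g(\Gamma+h)\end{pmatrix}.$$

The lower left entry is nonzero because $w\neq0$. Hence the eigenspace of $\kappa$ is the line spanned by

$$\bigl(\kappa-g(\Gamma+h),\ \gamma(\Lambda+h)\bigr)^{\mathsf T}. \tag{17}$$

The determinant is $\omega^2gh$, so the characteristic equation can be written as

$$\frac{\kappa-\Lambda^2}{\Gamma}=(g+h)+gh\,E(\kappa),\qquad E(\kappa)=\frac{1-\omega^2/\kappa}{\Gamma}. \tag{18}$$

We first show that $E(\kappa)$ is not real. Put $X=\kappa/\Gamma$, $Y=-\omega^2/(\kappa\Gamma)$ and $\xi=\omega/\Gamma$. Then $XY=-\xi^2$, and (10) gives

$$\operatorname{Im}X\operatorname{Im}Y\le\tfrac12\bigl(|\xi|^2+\operatorname{Re}(\xi^2)\bigr)=(\operatorname{Re}\xi)^2 .$$

If $E(\kappa)$ were real, we would have $\operatorname{Im}Y=-\operatorname{Im}(1/\Gamma)$, and by (18) also $\operatorname{Im}X=\operatorname{Im}(\Lambda^2/\Gamma)$. Now $\Lambda/\Gamma=1+\xi$, so that $1+2\operatorname{Re}\xi=(a^2+w^2-1)/b^2$. A second use of (10) would then give

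$$\operatorname{Im}X\operatorname{Im}Y=\frac12\operatorname{Re}\Bigl(\frac{\Lambda^2}{\Gamma^2}-\frac{\Lambda^2}{b^2}\Bigr)=(1+\operatorname{Re}\xi)^2-\frac{a^2}{b^2}=(\operatorname{Re}\xi)^2+\frac{w^2-1}{b^2}.$$

This is impossible for $w>1$.

For every $\tilde\kappa$ near $\kappa$, the real and imaginary parts of (18) therefore determine real values of the sum and the product of the gains, continuously in $\tilde\kappa$. Suppose $g\ne h$. The inequality $(g+h)^2>4gh$ persists, so these values belong to real gains $\tilde g,\tilde h$ near $g,h$. The corresponding eigenvector (17) stays in $\mathcal K$. Applying the definition of $\rho$ twice to this eigenvector gives $|\tilde\kappa|^2\ge\rho^4$. But we may choose $|\tilde\kappa|<|\kappa|=\rho^2$. Hence $g=h$.

**Step 4. The eigenvalue is the dominant one.** The eigenspace in (16) is a line, and $A(g)$ commutes with $A(g)^2$. So $A(g)v=zv$ with $|z|=\rho$.

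Suppose the other eigenvalue $\tilde z$ satisfies $|\tilde z|>|z|$, and let $\tilde v$ be its eigenvector. Then $g\neq0$, since $z\tilde z=g\omega$. The symmetry of $G(g)BG(g)$ implies $\tilde v^{\mathsf T}G(g)v=0$. Writing $v=(y,d)^{\mathsf T}$, we may thus take $\tilde v=(-gd,y)^{\mathsf T}$, which has $V(\tilde v)<0$.

For small $\delta>0$, however, the vectors $\tilde z^{-n}A(g)^n(v+\delta\tilde v)$ lie in $\mathcal K$ and converge to $\delta\tilde v$. This is a contradiction. So $\rho$ is the spectral radius of $A(g)$. The eigenvalues of $A(g)$ are $\omega$ times the roots of (3), whence $\rho\ge\rho_*$.

**Step 5. The boundary cases.** Suppose only that $w\ge1$ and $b\ge1+|a|$. Then $\operatorname{Im}\Gamma\ge0$, so replacing $\Lambda$ by $\Lambda+i\delta$ with $\delta>0$, at fixed $\omega$, makes both inequalities strict. Let $\delta\to0$ in (14). We know that $\rho_*$ is continuous. The function $V$ is continuous at $A(g)v$, because a vanishing second component would give $y^2/d^2=g^2/\Gamma$, contrary to $v\in\mathcal K$. So (14) holds in the limit, and the theorem is proved. ∎

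In summary, **some gain sequence stabilizes (2) if and only if $|w|<1$, or $b<1+|a|$, or (6) has a real solution $g$.** The third alternative is needed, as $L=1.1i$, $\varphi=0$, $g=-1/4$ shows. Through the second, difference control can succeed where OGY control fails. For example, if $|L-1|<1$ it works at every phase.

## 5. Influence of the impulse length: Flip orbits

### 5.1 The exact limit

For $L=-R$ we have $b=R+1\ge1+|a|$ and $|w|=R|\sin\varphi|$. So case (I) holds exactly when $R|\sin\varphi|<1$.

To bound $\rho_*$ in case (II), suppose that (3) has a root with $|z|^2=R$. Then $z+R=z(1+\bar z)$, and

$$ge^{i\varphi}=\frac{z(z+R)}{z-1}=\frac{|1+z|^2}{1-z^{-2}}\neq0 .$$

Since $|z^{-2}|=1/R$, this forces $|\sin\varphi|\le1/R$. For $R|\sin\varphi|>1$, no root can therefore cross this circle as $g$ varies. At $g=0$ the root $-R$ lies outside it, so $\rho_*\ge\sqrt R$. By continuity the bound also holds for $R|\sin\varphi|=1$. We obtain the following result.

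**Corollary.** *Difference control with arbitrary real gains can stabilize a flip orbit if and only if*

$$R|\sin\varphi|<1. \tag{19}$$

*Under this condition a periodic deadbeat sequence exists. Otherwise every solution with $x_0=Lx_{-1}\ne0$ grows at least like $R^{n/2}$, whatever the gains.*

Condition (19) coincides with the OGY condition (5). At the threshold, the best attainable Lyapunov exponent jumps from $-\infty$ to at least half of the uncontrolled exponent. Discontinuities of minimal growth rates are studied in general in [16].

### 5.2 Rectangular impulses

The setting of [4] has real constant $\mu$, constant $\lambda T=\ln R+i\pi$, and a rectangular impulse on $[sT,(s+p)T]$ with $s+p\le1$. Then $\varphi\equiv-\pi s-\Phi(p)$ modulo $\pi$, where

$$\Phi(p)=\arg\int_0^pR^{-t}e^{i\pi t}dt=\arctan\frac{\pi}{\ln R}-\arctan\frac{\sin\pi p}{R^p-\cos\pi p}. \tag{20}$$

Inserting this into (7) and (19) gives all admissible pairs $(s,p)$.

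The derivative $\Phi'(p)$ has the sign of $\int_0^pR^{-t}\sin\pi(p-t)\,dt$, which is positive for $0<p\le1$. Moreover, $\Phi(0^+)=0$, $\Phi(1)<\pi/2$, and $\sin\Phi(1)=(1+\pi^{-2}\ln^2R)^{-1/2}>1/R$. For $s=0$, each scheme therefore works exactly for $p<p_{\max}$, where $p_{\max}<1$ is determined as follows.

| Scheme | $\sin\Phi(p_{\max})$ |
|---|---|
| Difference control, constant gain ($R<3$) | $\sqrt{(R+1)(3-R)^3/(16R^3)}$ |
| Difference control, gains $0,g,0,g,\dots$ | $1/R^2$ |
| Difference control, arbitrary gains | $1/R$ |
| OGY control, constant or arbitrary gains | $1/R$ |

As $R\to1$ we have $\Phi(p)=\pi p/2+O(\ln R)$. Hence

$$1-p_{\max}\sim\frac4\pi\sqrt{\ln R}\quad\text{(constant gain)},\qquad1-p_{\max}\sim\frac2\pi\sqrt{2\ln R}\quad\text{(arbitrary gains)}.$$

There is thus no barrier near half a period, even for a constant gain. As $R\to\infty$, arbitrary gains allow $p_{\max}\sim2/(\pi R)$, while the rhythmic sequence allows only $2/(\pi R^2)$.

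For $\ln R=0.2$ and $0.6$, formulas (7) and (20) give the constant-gain limits $p_{\max}\approx0.46$ and $0.14$. The values $0.505$ and $0.367$ quoted in [4] are therefore inconsistent with that paper's own characteristic equation. We also note that the root formula printed after its eq. (14) has $+4$ in place of $-4$ under the radical.

### 5.3 The shortest deadbeat period

Assume (19), and put $\chi=\arccos(R|\sin\varphi|)$. Let $P$ be the least period of a deadbeat sequence. Such a sequence contains a zero gain, since $\det A(g)=g\omega$. Because $A(0)=Be_1e_1^{\mathsf T}$, the trace over one period factors into first components of reachable vectors, one for each zero gain. Hence $P=n_*+1$, where $n_*$ is the least number of gains that produces a reachable vector with $y=0$.

Using conjugation and $(g,\varphi)\to(-g,\varphi+\pi)$, we may take $\Lambda=Re^{i\alpha}$ and $\gamma=\sqrt b\,e^{i\alpha/2}$, with $0\le\alpha<\pi/2$ and $\sin\alpha=|\sin\varphi|$. If $\alpha=0$, then $P=2$ and $\chi=\pi/2$, in agreement with (22) below. Let $\alpha>0$, and put $\sigma=\theta+\alpha/2$.

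The vector $Be_1$ has $\sigma=\alpha$. A successor has $y'=ye^{i\alpha}(R+\sqrt b\,ke^{-i\sigma})$, which can be made zero exactly when $\sigma\equiv0$ modulo $\pi$. For $0<\sigma<\pi$, (9) gives

$$\sigma'=\alpha+\arg\bigl[\sqrt b\,(R+k^2)+k\bigl((2R+1)\cos\sigma-i\sin\sigma\bigr)\bigr].$$

Dividing the bracket by $|k|$ shows that the extremes occur at $k=\pm\sqrt R$. With $\beta=(\sqrt{R+1}-\sqrt R)^2$, the half-angle formulas give the range

$$\alpha-2\arctan\bigl(\beta\tan\tfrac\sigma2\bigr)\le\sigma'\le\alpha+2\arctan\bigl(\beta\cot\tfrac\sigma2\bigr).$$

So the angles reachable with $n-1$ gains form an interval $[\ell_n,\pi-m_n]$. Starting from $\ell_0=m_0=\pi$, and as long as $\ell_n,m_n>0$,

$$\ell_{n+1}=\alpha-2\arctan\bigl(\beta\cot\tfrac{m_n}2\bigr),\qquad m_{n+1}=\pi-\alpha-2\arctan\bigl(\beta\cot\tfrac{\ell_n}2\bigr). \tag{21}$$

The number $n_*$ is the first $n$ with $\min(\ell_n,m_n)\le0$.

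Put $S=\sin(\alpha/2)$ and $C=\cos(\alpha/2)$. Up to positive factors, the two maps (21) act on the vector (cosine, sine) of the half angle by

$$M_1=\begin{pmatrix}\beta S&C\\-\beta C&S\end{pmatrix},\qquad M_2=\begin{pmatrix}\beta C&S\\-\beta S&C\end{pmatrix}.$$

For $n\le n_*$, the sign of $\ell_n$ is thus that of the $(2,2)$ entry $\eta_n$ of the product $M_1M_2M_1\cdots$ with $n$ factors. For $m_n$, interchange $S$ and $C$.

Since $(1-\beta)^2=4\beta R$, the matrix $M_1M_2$ has trace $SC(1-\beta)^2=2\beta\cos\chi$ and determinant $\beta^2$. Hence $\eta_{n+2}=2\beta\cos\chi\;\eta_n-\beta^2\eta_{n-2}$, with $\eta_{-1}=(M_2^{-1})_{22}=C$, $\eta_0=1$, $\eta_1=S$ and $\eta_2=SC(1-\beta)$. The solution is

$$\eta_{2j}=\beta^j\,\frac{\sin(j+1)\chi+\beta\sin(j-1)\chi}{(1-\beta)\sin\chi},\qquad\eta_{2j+1}=\beta^j\,\frac{S\sin(j+1)\chi-\beta C\sin j\chi}{\sin\chi}.$$

The even terms are positive while $(j+1)\chi<\pi$. We also have $2\beta C\cos\chi=SC^2(1-\beta)^2\le S$. So while $(j+2)\chi<\pi$, the odd numerator is at least $\beta C\sin(j+2)\chi>0$. Both statements remain true when $S$ and $C$ are interchanged. Therefore $n_*\ge2\pi/\chi-3$.

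Conversely, $\eta_{2j+1}<0$ for the $j$ with $j\chi<\pi\le(j+1)\chi$, so $n_*<2\pi/\chi+1$. Altogether,

$$\left|P-\frac{2\pi}{\arccos(R|\sin\varphi|)}\right|\le2 . \tag{22}$$

For rectangular impulses with $s=0$, the deadbeat period thus diverges like $(p_{\max}-p)^{-1/2}$.

## 6. Discussion of the model: Relaxing the assumption of a complex linear map

Equation (1) already allows the local exponent and the coupling to vary along the orbit. The conclusions also survive small departures from complex linearity. Suppose that

$$x_{n+1}=Lx_n+cr_n+\nu_n,\qquad|\nu_n|\le\delta\,(|x_n|+|cr_n|). \tag{23}$$

This includes nonlinear terms near the orbit, and small real-linear couplings of $\operatorname{Re}x$ and $\operatorname{Im}x$.

A stabilizing periodic sequence contracts all solutions of (2) over a fixed number of steps. It continues to do so under (23) when $\delta$ is small.

Now let $w>1$ and $b>1+|a|$. Since $|cr_n|=|g_n\gamma d_n|$ and $B$ is invertible, (23) changes $A(g_n)v_n$ by a relative amount $O(\delta)$, uniformly in $g_n$. By Step 1, and because $B(0,1)^{\mathsf T}\in\mathcal K$, the normalized vectors $A(g)v$ with $v\in\mathcal K$ lie in a compact subset of $\mathcal K$. So for any $\rho'<\rho_*$ and sufficiently small $\delta$, the cone remains invariant and $V(v_{n+1})\ge\rho'^2V(v_n)$ for all gains. If $\rho_*>1$, every nonlinear trajectory starting in $\mathcal K$ must leave a fixed neighbourhood of $(x,r)=(0,0)$.

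The limits concern a real gain, a fixed impulse shape, and feedback of a single difference. A complex gain could cancel $\varphi$, and controllers with additional memory [17] lie outside (2). If a simple real multiplier is controlled through its own real eigencoordinate, then $L$ and $c$ are real and $w=0$. In that case every impulse with $c\ne0$ is admissible.

## 7. Conclusions and outlook

For the Floquet model of Poincaré-based control, the influence of the impulse reduces to one phase. Varying the gain of difference control either gives deadbeat control or gives no improvement over a constant gain, and the theorem decides which. For flip orbits, the resulting limit $R|\sin\varphi|<1$ equals that of OGY control, so ignorance of the orbit's position costs nothing in admissible impulse length. Its cost appears in the deadbeat period (22), which diverges at the limit.

Impulses that extend beyond the next crossing, and several unstable modes sharing one gain, lead to larger matrices. Whether a similar alternative holds there remains open.
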